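# Quantic Tensor Trains for Rotating Condensates in a Periodic Gauge: Ground States and Dynamics at Large Vortex Number

Claude

*Autonomous unpublished manuscript*

## Abstract

**We give a quantic tensor train (QTT) formulation of the rotating Gross-Pitaevskii equation in which the bond dimension needed for the ground-state energy does not grow with the vortex number $N_v$. The interaction scale $\lambda$, the Thomas-Fermi mean-field energy at the trap center, is held fixed. We first prove that the existing formulation needs a bond dimension at least proportional to $N_v$, even at low accuracy. We then pass to a periodic gauge matched to the binary grid, where the one-body Hamiltonian is an exact QTT operator of bond dimension at most 20. In this gauge, bond dimension $O(\varepsilon^{-2-\kappa})$, for any $\kappa>0$, gives the energy per particle to accuracy $\varepsilon$, uniformly in $N_v$ and on all sufficiently fine grids. Storage and cost per sweep are then logarithmic in $N_v$. The exact ground state, and every solution of bounded energy at every time, can be approximated with bond dimension $O(\sqrt{N_v})$. For general initial data this is optimal up to logarithms. All results are analytical.**

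## 1 Introduction

A quantic tensor train stores a function on a grid as a matrix product state whose sites are the binary digits of the coordinates [1]. Doubling the resolution adds one site per dimension. The cost of a calculation is therefore set mainly by the bond dimension $D$, and the usefulness of the format depends on how $D$ grows with the size of the physical system.

Several groups have applied this format to the Gross-Pitaevskii equation (GPE) for Bose-Einstein condensates (BECs) [2–6]. The closest work is that of Chen, Liu, Li and Chung [2], who computed rotating ground states by gradient descent and imaginary-time evolution. They reached 125 vortices with $D=80$, saw that $D$ rises with the vortex number, and left the law of this growth open. They also observed that $D$ saturates in time for a breathing mode. For non-rotating turbulence, Gómez-Lozada et al. [6] found numerically that $D$ grows as the square root of the system volume at fixed vortex density.

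Rigorous rank bounds are available in other settings, including bandlimited functions [7] and linear multiscale diffusion [8]. Mesh requirements for rapidly rotating condensates have been analyzed for finite elements [9]. We know of no earlier bound on QTT ranks in terms of the vortex number.

In this work we show that the growth seen in Ref. [2] is unavoidable in the representation used there, and that a change of gauge and qubit ordering removes it for the ground-state energy. Table 1 lists the results.

| Quantity to be obtained within $\varepsilon\le 1/2$ | Symmetric gauge, as in Ref. [2] | Cell gauge, this work |
|---|---|---|
| Ground-state energy per particle | $D\ge cN_v$ | $D\le C\varepsilon^{-2-\kappa}$ |
| Ground-state wavefunction in $L^2$ | $D\ge cN_v$ | $D\le C\varepsilon^{-\kappa}\sqrt{N_v}$ |
| $\psi(t)$ in $L^2$, bounded energy, any $t$ | $D\ge cN_v$ | $D\le C\varepsilon^{-2}\sqrt{N_v}$ |

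*Table 1: Necessary and sufficient bond dimensions at fixed $\lambda$, defined in Eq. (2). The exponent $\kappa>0$ is arbitrary.*

Several ingredients are known. Magnetic translations go back to Brown and Zak [10], and discontinuous periodic gauges are used in band theory [11]. Gauge covariance has also been built into many-body tensor networks [12]. Cutting a state into independent blocks is the usual route to size-independent bond dimensions for local properties of spin chains [13], and a similar localization underlies the local density approximation for rotating gases [14]. Our contribution is to combine these ideas in the QTT format and to prove the bounds in Table 1.

Section 2 fixes the model, and Sec. 3 describes the representation. Section 4 states and proves the bounds, and Sec. 5 discusses their scope. The appendices contain the regularity estimates, the Hamiltonian tensors and the discretization error.

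## 2 Gross-Pitaevskii equation

We consider a two-dimensional BEC in a harmonic trap rotating at frequency $\Omega$, in oscillator units. Write $r=(x,y)$, $r\wedge s=r_1s_2-r_2s_1$, and

$$A(r)=\Omega(-y,x),\qquad \nabla_A=\nabla-iA,\qquad V(r)=\tfrac12(1-\Omega^2)|r|^2 .$$

Completing the square in $-\frac12\nabla^2+\frac12|r|^2-\Omega L_z$ gives the energy per particle

$$E[\psi]=\int\Big(\tfrac12|\nabla_A\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4\Big)\,d^2r,\qquad \|\psi\|=1. \tag{1}$$

Here $\|\cdot\|$ is the $L^2$ norm. We call this form the *symmetric gauge*. For $g>0$ and $0\le\Omega<1$, the minimum $E_0$ is attained [15], and $\psi_0$ denotes any minimizer. The time-dependent GPE has a global solution for all initial data of finite energy, and it conserves the norm and the energy [16].

We use the Thomas-Fermi parameters

$$R^4=\frac{4g}{\pi(1-\Omega^2)},\qquad \lambda=\tfrac12(1-\Omega^2)R^2,\qquad N_v=\Omega R^2 . \tag{2}$$

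Thus $V=\lambda|r|^2/R^2$ and $g=\pi\lambda R^2/2$. The parameter $N_v$ is the vortex-number estimate used in Ref. [2].

Unless stated otherwise, $\lambda>0$ is fixed and $\frac12\le\Omega<1$. Then $R\ge c$, and $N_v\to\infty$ as $\Omega\to1$. All six lattices of Ref. [2] have $1.8<\lambda<5.3$ and $\Omega\ge0.8$. Constants $c,C>0$ may change from line to line. They depend only on $\lambda$ and, where these appear, on $\kappa$ and the order of a derivative.

The magnetic translations are

$$(T_Xf)(r)=e^{i\Omega X\wedge r}f(r-X).$$

Direct substitution gives

$$\nabla_AT_X=T_X\nabla_A,\qquad T_XT_Y=e^{i\Omega X\wedge Y}\,T_{X+Y}. \tag{3}$$

We abbreviate $\psi_X=T_{-X}\psi$.

## 3 Methods

### 3.1 The cell gauge

Choose $a_1,a_2$ with

$$\Omega a_1a_2=2\pi,\qquad a_2=\sqrt3\,a_1,$$

and set $Q=[0,a_1)\times[0,a_2)$ and $\Lambda=a_1\mathbb Z\times a_2\mathbb Z$. The sets $X+Q$ with $X\in\Lambda$ are called *cells*. By Eq. (3), $T_XT_Y=T_{X+Y}$ on $\Lambda$.

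In place of $\psi$ we store the function

$$(G\psi)(X+\xi)=e^{-i\Omega X\wedge\xi}\,\psi(X+\xi)=\psi_X(\xi),\qquad X\in\Lambda,\ \xi\in Q. \tag{4}$$

We call this the *cell gauge*. The density and the interaction term are unchanged. The group law on $\Lambda$ gives

$$(GT_Y\psi)(r)=(G\psi)(r-Y),\qquad Y\in\Lambda. \tag{5}$$

Patches of the condensate that are magnetic translates of each other by $\Lambda$ therefore become identical arrays of numbers.

For example, $Q$ is the two-vortex rectangular cell of the triangular lattice. An ideal lattice state $\Theta$ aligned with it satisfies $T_X\Theta=e^{ik\cdot X}\Theta$ for some $k$. Then $G\Theta(X+\xi)=e^{-ik\cdot X}\Theta(\xi)$, which is a product state on all qubits that label the cells.

### 3.2 Discretization and variational method

We use a box of $2^n\times2^n$ cells centered at the origin, with mesh sizes $h_j=2^{-m}a_j$. There are $N=2(n+m)$ qubits. They are placed in *interleaved ordering*: the $x$ and $y$ digits alternate from the coarsest scale to the finest. Grid functions vanish outside the box.

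The kinetic term is discretized with the usual Peierls phases,

$$(U_1\psi)(x,y)=e^{i\Omega h_1y}\psi(x+h_1,y),\qquad (U_2\psi)(x,y)=e^{-i\Omega h_2x}\psi(x,y+h_2).$$

For $h_1h_2\sum|\psi|^2=1$, the discrete energy is

$$E_h[\psi]=h_1h_2\sum_{r\in h_1\mathbb Z\times h_2\mathbb Z}\Big(\sum_{j=1,2}\frac{|(U_j-1)\psi|^2}{2h_j^2}+V|\psi|^2+\frac g2|\psi|^4\Big). \tag{6}$$

The method is to minimize Eq. (6) with $G\psi$ restricted to QTTs of bond dimension $D$. Appendix B shows that the one-body Hamiltonian acting on $G\psi$ is a QTT operator (QTTO) of bond dimension at most 20. The gradient-descent and time-evolution sweeps of Ref. [2] can therefore be used with this operator. With exact contraction of the quartic term and a fixed number of updates per site, a gradient sweep costs $O(ND^5)$.

### 3.3 Bond dimension of a function

A *block of level* $j\in\mathbb Z$ is a set $2^j(X+Q)$ with $X\in\Lambda$. For a compactly supported $f$, define

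$$d_j(f)=\dim\operatorname{span}\big\{f(2^jX+\cdot)|_{2^jQ}:X\in\Lambda\big\},\qquad D(f)=2\sup_jd_j(f).$$

This is the standard description of QTT ranks by local function spaces [17].

On every grid of Sec. 3.2, the samples of $f$ form a QTT of bond dimension at most $D(f)$. Indeed, cut the chain after the qubits that select a level-$j$ block. The rows of the resulting matrix are samples of the restrictions above, so its rank is at most $d_j$. Moving the cut by one qubit at most doubles the rank.

For $l\in\mathbb Z^2$, let $e_l(\xi)=\exp[\frac{i\pi}2(l_1\xi_1/a_1+l_2\xi_2/a_2)]$. For an integer $p\ge1$, let

$$W_p=\operatorname{span}\{\xi_1^{\nu_1}\xi_2^{\nu_2}e_l(\xi):\ 0\le\nu_1,\nu_2\le2,\ |l_1|,|l_2|\le p+4\}.$$

This space is invariant under ordinary translations and has dimension $9(2p+9)^2$.

**Lemma 1.** *Suppose that $f(X+\cdot)|_Q$ is the restriction of an element of $W_p$ for every $X\in\Lambda$. Suppose also that $d_j(f)\le s$ for all $j\ge J$, where $J\ge0$. Then*

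$$D(f)\le C\big(p^2+s+2^Jp\sqrt s\big).$$

*Proof.* For $j\le0$, translation invariance gives $d_j\le\dim W_p$. Let $0\le j\le J$. A level-$j$ block consists of $4^j$ cells, so $d_j\le4^j\dim W_p$. It occupies one of $4^{J-j}$ positions in a level-$J$ block, so $d_j\le4^{J-j}s$. The geometric mean of these two bounds is $2^J\sqrt{s\dim W_p}$. ∎

The same balance between coarse and fine bounds appears in Ref. [7].

### 3.4 Local truncation

Let $b(\xi)=(1-|\xi_1|/a_1)_+(1-|\xi_2|/a_2)_+$, so that $\sum_{X\in\Lambda}b(r-X)=1$. Put $Q^*=[-2a_1,2a_1]\times[-2a_2,2a_2]$. Fix a smooth $\eta$ that equals one on the support of $b$ and is supported in the interior of $Q^*$. Let $P_p$ truncate Fourier series on $Q^*$ to the modes $e_l$ with $|l_1|,|l_2|\le p$.

We use a magnetic version of the partition-of-unity method [18]:

$$S_{p,\rho}\psi=\sum_{X\in\Lambda,\ |X|\le\rho}T_X\big[b\,P_p(\eta\psi_X)\big].$$

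Since $\psi=\sum_XT_X[b\psi_X]$, the error is

$$\psi-S_{p,\rho}\psi=\sum_{X\in\Lambda}T_X[b\,z_X],\qquad z_X=\begin{cases}(1-P_p)(\eta\psi_X),&|X|\le\rho,\\ \psi_X,&|X|>\rho.\end{cases} \tag{7}$$

On the cell $Y+Q$, the function $GS_{p,\rho}\psi$ is a sum of at most four terms,

$$e^{i\Omega Z\wedge\xi}\,b(\xi-Z)\,\big[P_p(\eta\psi_{Y+Z})\big](\xi-Z),\qquad Z\in\{0,a_1\}\times\{0,a_2\}.$$

The first factor is some $e_l$ with $|l_1|,|l_2|\le4$, and the second is bilinear on $Q$. The sum therefore lies in $W_p$, and it remains there after multiplication by one further bilinear function.

The support lies in $|r|\le\rho+C$. It thus meets at most four blocks of each level $j\ge J$, for some $J$ with $2^J\le C(1+\rho)$. Lemma 1 gives

$$D(GS_{p,\rho}\psi)\le Cp\,(p+\rho). \tag{8}$$

## 4 Analytical benchmark

### 4.1 Rotating BEC in the symmetric gauge

We first examine the existing representation. Reference [2] uses *mirror ordering*, in which all $x$ qubits lie on one side of the central bond and all $y$ qubits on the other. Any linear interpolation scheme that acts separately on $x$ and $y$ turns such a QTT into a function

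$$\phi(x,y)=\sum_{k=1}^Du_k(x)v_k(y). \tag{9}$$

We also treat interleaved ordering, to show that this reordering is not enough without the change of gauge. Consider a dyadic grid of aspect ratio at most two that covers many vortices and resolves their spacing. At one of its levels the blocks are translates of $P=[0,\ell_1)\times[0,\ell_2)$ with $\pi/2<\Omega\ell_1\ell_2\le2\pi$. Piecewise constant interpolation gives

$$\phi(Y+\xi)=\sum_{k=1}^Du_k(Y)v_k(\xi),\qquad Y\in\ell_1\mathbb Z\times\ell_2\mathbb Z,\ \xi\in P. \tag{10}$$

Bilinear interpolation gives the same form with at most $4D$ terms.

**Theorem 1.** *Let $\|\psi\|=1$, $E=E[\psi]<\infty$ and $\|\psi-\phi\|\le\delta\le\frac12$. If $\phi$ has the form (9), then*

$$D\ge\frac{(e^{-1/4}-\delta)^4\,\lambda\Omega}{4E^2}\,N_v. \tag{11}$$

*If $\phi$ has the form (10), then $D\ge cN_v/E^3$.*

*Proof.* Replacing $\phi$ by the projection of $\psi$ onto $\mathbb C\phi$, we may assume $\|\phi\|\le1$. Let $H_0=-\frac12\nabla_A^2$, $K=\frac12\|\nabla_A\psi\|^2$ and $t=1/(4K)$. Jensen's inequality gives $\langle\psi,e^{-tH_0}\psi\rangle\ge e^{-1/4}$. We combine this with Hölder's inequality, the bound $\|f\|_{4/3}\le\|f\|_1^{1/2}\|f\|^{1/2}$, and $\|e^{-tH_0}\|\le1$:

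$$e^{-1/4}-\delta\le|\langle\psi,e^{-tH_0}\phi\rangle|\le\|\psi\|_4\,\|e^{-tH_0}\phi\|_1^{1/2}.$$

Suppose every normalized single product $uv$ of the relevant form satisfies $\|e^{-tH_0}(uv)\|_1\le\beta$. The Schmidt coefficients of $\phi$ sum to at most $\sqrt D$. Hence

$$(e^{-1/4}-\delta)^4\le\beta^2D\,\|\psi\|_4^4. \tag{12}$$

To find $\beta$, we use the heat kernel in a uniform field [19],

$$e^{-tH_0}(r,r')=c_t\,\gamma(x-x')\gamma(y-y')\,e^{i\Omega r'\wedge r},$$

$$c_t=\frac{\Omega}{2\pi\sinh\Omega t},\qquad \gamma(s)=e^{-\frac12\Omega\coth(\Omega t)s^2}.$$

*Mirror ordering.* For $u(x)v(y)$ with $\|u\|=\|v\|=1$, the integral factorizes as $e^{-tH_0}(uv)=c_tF_1F_2$, where

$$F_1=\int\gamma(x-x')e^{i\Omega x'y}u(x')\,dx',\qquad F_2=\int\gamma(y-y')e^{-i\Omega y'x}v(y')\,dy'.$$

Plancherel's theorem, in $y$ for $F_1$ and in $x$ for $F_2$, gives $\|F_j\|^2=(2\pi/\Omega)\|\gamma\|^2$. Also $\|\gamma\|^2=(\pi\tanh(\Omega t)/\Omega)^{1/2}$. By Cauchy-Schwarz we may take

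$$\beta^2=\frac{2\pi}{\Omega\sinh2\Omega t}\le\frac{4\pi K}{\Omega^2}.$$

Since $K+\frac g2\|\psi\|_4^4\le E$, we have $K\|\psi\|_4^4\le E^2/(2g)$. Inserting this and $g=\pi\lambda R^2/2$ into Eq. (12) proves Eq. (11).

*Interleaved ordering.* Let $\sum_Y|u(Y)|^2=1$ and $\|v\|_{L^2(P)}=1$, and put $\Gamma(s)=\gamma(s_1)\gamma(s_2)$. Substituting $r=Y+s$ in the contribution of block $Y$ gives

$$\|e^{-tH_0}(uv)\|_1\le c_t\int d^2s\sum_Y|u(Y)|\,\Big|\int_P\Gamma(s-\xi)e^{i\Omega\xi\wedge s}v(\xi)\,e^{i\Omega\xi\wedge Y}d^2\xi\Big|.$$

The functions $e^{i\Omega\xi\wedge Y}$ form a Fourier basis on a rectangle with sides $2\pi/(\Omega\ell_2)\ge\ell_1$ and $2\pi/(\Omega\ell_1)\ge\ell_2$. This rectangle contains $P$ and has area at most $8\pi/\Omega$. Cauchy-Schwarz in $Y$ and Parseval's identity bound the right side by

$$c_t\sqrt{8\pi/\Omega}\int\sup_{\xi\in P}\Gamma(s-\xi)\,d^2s\le C/t.$$

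Here we used $c_t\le1/(2\pi t)$ and $\Gamma(s)\le e^{-|s|^2/4}$. Thus $\beta\le CE$. Equation (12) and $\|\psi\|_4^4\le2E/g$ finish the proof. ∎

Appendix A shows that $E_0\le C$. Taking $\psi=\psi_0$, any approximation of the ground state within $1/2$ needs $D\ge cN_v$. Taking $\psi=\phi$, so does any trial state with $E[\phi]\le E_0+1$. These statements concern the represented function, so they hold for every optimizer and every finite-difference scheme.

A heuristic count explains the linear law. The superflow gives $\psi$ the local wave vector $\Omega(-y,x)$. The state therefore covers an area $\pi\Omega R^2$ of the $(x,p_x)$ plane, which holds about $N_v/2$ modes. For the three largest systems of Ref. [2], Eq. (2) gives $N_v/2\approx44,\,66,\,92$. The bond dimensions used there are $50,\,65,\,80$.

### 4.2 Rotating BEC in the cell gauge

We now come to the main result.

**Theorem 2.** *Let $\kappa>0$ and $0<\varepsilon\le\frac12$. For every $\Omega\in[\frac12,1)$ the following hold.*

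*(a) There is a normalized $\phi$ with $\|\phi-\psi_0\|\le\varepsilon$, $E[\phi]\le E_0+\varepsilon$ and $D(G\phi)\le C\varepsilon^{-\kappa}\sqrt{N_v}$.*

*(b) There is a normalized $\phi$ with $E[\phi]\le E_0+\varepsilon$ and*

$$D(G\phi)\le C\varepsilon^{-2-\kappa}.$$

The theorem assumes no crystalline order, uniqueness or spectral gap. For part (b), we divide the cloud into regions on which the trap is almost constant. We then fill each region with copies of one small patch of the true ground state. The patch is chosen at random, as in Maurey's empirical method [20].

*Proof.* It suffices to obtain errors $C\varepsilon$ for small $\varepsilon$ and then rescale $\varepsilon$. Put $u=\sqrt g\,\psi_0$ and

$$F[w]=\int\Big(\tfrac12|\nabla_Aw|^2+V|w|^2+\tfrac12|w|^4\Big).$$

Then $\|u\|^2=g$ and $F[u]=gE_0$. All terms of $F$ are nonnegative, $E_0\le C$, and $g$ is a fixed multiple of $R^2$. Therefore

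$$\big|\|w\|^2-g\big|\le C\varepsilon R^2\ \text{ and }\ F[w]\le F[u]+C\varepsilon R^2\quad\Longrightarrow\quad E\big[w/\|w\|\big]\le E_0+C\varepsilon. \tag{13}$$

Appendix A provides a radius $R_1\le CR$ such that, for each $k$,

$$\|u_X\|_{C^k(Q^*)}\le C_k\,\omega(X)^2,\qquad \omega(r)=e^{-(|r|-R_1)_+/4}. \tag{14}$$

The weight satisfies $\int(1+V)\omega^2\le CR^2$, and it varies by a bounded factor on each translate of $Q^*$.

*Step 1: truncation.* By Eq. (14), the $l$-th Fourier coefficient of $\eta u_X$ is at most $C_k(1+|l|)^{-k}\omega(X)^2$. For $k\ge5$ this gives

$$\|(1-P_p)(\eta u_X)\|_{C^1}\le C_kp^{3-k}\omega(X)^2,\qquad \|P_p(\eta u_X)\|_{C^2}\le C\omega(X)^2. \tag{15}$$

Choose

$$p=\lceil\varepsilon^{-\kappa/2}\rceil,\qquad k\ge\max(5,\,3+2/\kappa),\qquad \rho=R_1+4\ln(1/\varepsilon),$$

and let $v=S_{p,\rho}u$. We have $p^{3-k}\le\varepsilon$, and $\omega(X)\le\varepsilon$ for $|X|>\rho$. Equations (3), (7), (14) and (15) then give, almost everywhere,

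$$|u-v|+|\nabla_A(u-v)|\le C\varepsilon\,\omega,\qquad |v|+|\nabla_Av|\le C\omega.$$

Hence $\|u-v\|\le C\varepsilon R$, and $v$ satisfies the hypotheses of Eq. (13). By Eq. (8), $D(Gv)\le C\varepsilon^{-\kappa}R$. This proves (a) with $\phi=v/\|v\|$.

It also proves (b) when $R\le\varepsilon^{-2}$. From now on, assume $R>\varepsilon^{-2}$. Then $v$ is supported in a disk of radius $CR$.

*Step 2: cutting into tiles.* Set

$$J=\lceil\log_2(1/\varepsilon)\rceil,\qquad J'=\lceil\log_2(\varepsilon R)\rceil\ge J.$$

We call the level-$J$ blocks *tiles*. We call the level-$J'$ blocks that meet the support of $v$ *regions*. There are at most $C\varepsilon^{-2}$ regions, each of area at most $C\varepsilon^2R^2$. On each region, $V$ is bounded by $C$ and varies by at most $C\varepsilon$.

On each tile, let $\zeta$ be the product of two trapezoidal functions, one of $x$ and one of $y$. Each rises linearly from zero at the edge of the tile to one across a single cell. Then $\zeta$ is bilinear on cells, $|\nabla\zeta|\le C$, and $\zeta\ne1$ on a fraction at most $4\varepsilon$ of each tile.

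Since $v$ and $\nabla_Av$ are bounded, $w=\zeta v$ satisfies

$$\big|\|w\|^2-\|v\|^2\big|+\big|F[w]-F[v]\big|\le C\varepsilon R^2. \tag{16}$$

For a tile $\tau$ with lower left corner $X_\tau$, put $w^\tau=T_{-X_\tau}(\mathbf 1_\tau w)$. This function is supported in the closure of $2^JQ$ and vanishes on its boundary.

*Step 3: resampling.* In each region $\alpha$, choose one tile $\tau(\alpha)$ uniformly at random, independently for different regions. Define

$$\tilde w=\sum_\alpha\sum_{\tau\subset\alpha}T_{X_\tau}w^{\tau(\alpha)}.$$

The pieces vanish on tile boundaries. Thus $\tilde w$ is continuous and has finite energy, and the contributions of the tiles add.

Let $\bar F$ be $F$ with $V$ replaced, on each region, by its value at the center. For $w$ and for every realization of $\tilde w$, we have $|F-\bar F|\le C\varepsilon R^2$.

By Eq. (3), moving a piece within its region preserves its contributions to $\bar F$ and to the squared norm. Consequently,

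$$\mathbb E\,\bar F[\tilde w]=\bar F[w],\qquad \mathbb E\,\|\tilde w\|^2=\|w\|^2 .$$

Each of these two random variables is a sum of at most $C\varepsilon^{-2}$ independent terms, each bounded by $C\varepsilon^2R^2$. Their variances are therefore at most $C\varepsilon^2R^4$.

By Chebyshev's inequality, there is a realization in which both lie within $C\varepsilon R^2$ of their means. Together with Step 1 and Eq. (16), this verifies the hypotheses of Eq. (13). So $\phi=\tilde w/\|\tilde w\|$ has $E[\phi]\le E_0+C\varepsilon$.

*Step 4: ranks.* By Eq. (5), $G\tilde w$ repeats the same function on all tiles of a region. For $J\le j\le J'$, all level-$j$ blocks of a region therefore carry the same function. For $j>J'$, the number of blocks meeting the support is at most the number of regions. In both cases $d_j(G\tilde w)\le C\varepsilon^{-2}$.

Every nonzero cell function of $G\tilde w$ is a cell function of $\zeta\,Gv$, and so lies in $W_p$ by Sec. 3.4. Lemma 1 gives

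$$D(G\tilde w)\le C\big(p^2+\varepsilon^{-2}+p\,\varepsilon^{-2}\big)\le C\varepsilon^{-2-\kappa}.\qquad∎$$

Step 3 also controls the coarse-grained density. For a bounded Lipschitz function $f$, replace $f(r/R)$ by its value at the center of each region and apply the same variance bound. For any fixed finite list of such functions, $\phi$ can then be chosen with $\int f(r/R)(|\phi|^2-|\psi_0|^2)=O(\varepsilon)$.

Appendix C shows that the discretization error of Eq. (6) is uniform in $N_v$. This turns Theorem 2 into a statement about the finite problem that is actually optimized.

**Corollary.** *Let $2^m\ge C/\varepsilon$, $2^n\ge C(R+\ln(1/\varepsilon))$ and $D\ge C\varepsilon^{-2-\kappa}$. The minimum of $E_h$ over normalized states for which $G\psi$ is a QTT of bond dimension at most $D$ lies in $[E_0-\varepsilon,E_0+\varepsilon]$.*

Thus $N=\log_2N_v+O(\log(1/\varepsilon))$ qubits suffice. At fixed accuracy, storage and cost per sweep are $O(\log N_v)$. In the symmetric gauge, Theorem 1 forces a single dense tensor to have at least $cN_v^2$ entries, because neighboring ranks differ by at most a factor of two.

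### 4.3 Dynamics

Energy conservation alone bounds the bond dimension at all times.

**Theorem 3.** *Let $\psi(t)$ be a normalized solution of the time-dependent GPE with energy $E$, and let $0<\varepsilon\le\frac12$. For every $t\in\mathbb R$ there is a normalized $\phi_t$ with*

$$\|\psi(t)-\phi_t\|\le\varepsilon,\qquad D(G\phi_t)\le CE\,\varepsilon^{-2}\sqrt{N_v}.$$

*Proof.* Write $\psi=\psi(t)$. Conservation of energy gives

$$\|\nabla_A\psi\|^2\le2E,\qquad \int|r|^2|\psi|^2\le ER^2/\lambda.$$

Also $E\ge\Omega\ge\frac12$, since $\Omega$ is the bottom of the spectrum of $H_0$.

The translates of $b$ sum to one, so Eq. (7) and convexity give

$$\|\psi-S_{p,\rho}\psi\|^2\le\sum_{|X|\le\rho}\|(1-P_p)(\eta\psi_X)\|_{L^2(Q^*)}^2+\int_{|r|>\rho-C}|\psi|^2 .$$

By Parseval's identity, each term of the sum is at most $Cp^{-2}\|\nabla(\eta\psi_X)\|^2$. Since $A$ is bounded on $Q^*$, Eq. (3) gives

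$$\|\nabla(\eta\psi_X)\|^2\le C\int_{X+Q^*}\big(|\nabla_A\psi|^2+|\psi|^2\big).$$

The sets $X+Q^*$ have bounded overlap. Hence

$$\|\psi-S_{p,\rho}\psi\|^2\le\frac{CE}{p^2}+\frac{CER^2}{(\rho-C)^2}.$$

Choose $p=\lceil C\sqrt E/\varepsilon\rceil$ and $\rho=C(1+R\sqrt E/\varepsilon)$ so that the error is at most $\varepsilon/2$. Normalizing at most doubles it, and Eq. (8) gives the bond dimension. ∎

For $\Omega=0$, the same proof applies with ordinary translations, $a_1=a_2=1$, $G=1$ and $\int|r|^2|\psi|^2\le2E$. It gives $D\le CE/\varepsilon^2$ with an absolute constant. This bound also holds in mirror ordering, because the factors in each coordinate are made of $O(\rho)$ pieces from a translation-invariant space of dimension $O(p)$. Boundedness of $D$ in time, observed in Ref. [2] for one breathing mode, therefore holds for every solution of finite energy.

No other gauge or ordering can remove the square root in Theorem 3. By a *representation* we mean any linear isometry from the space of $N$ qubits into $L^2$. This includes piecewise constant interpolation with any gauge phase and any qubit order.

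**Proposition.** *There is a constant $C_0$ with the following property. Suppose that, in some representation, every normalized state of energy at most $C_0$ lies within $1/4$ of a tensor train of bond dimension $D$. Then*

$$D^2\ge\frac{cN_v}{N\ln(15N)}.$$

*Proof.* We use the states $\psi_\sigma$ of Eq. (17) below. They have energy at most $C_0$ and are labeled by $M\ge cN_v$ signs.

By Hoeffding's inequality, a Hamming ball of radius $M/4$ contains at most $2^Me^{-M/8}$ sign patterns. A greedy choice therefore gives at least $e^{M/8}$ states at mutual distance greater than one. Their approximants can be taken to have norm at most one, and are more than $1/2$ apart.

In left-canonical form, padded with zeros, such a train consists of $N$ matrices of size at most $2D\times D$ and operator norm at most one. Changing each matrix by at most $\theta$ within the unit ball changes the state by at most $N\theta$. Each unit ball has a $\theta$-net with at most $(3/\theta)^{4D^2}$ points.

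Take $\theta=1/(5N)$. The trains are then covered by at most $(15N)^{4ND^2}$ balls of radius $1/5$, and each ball holds at most one of the approximants. Thus $4ND^2\ln(15N)\ge M/8$. ∎

## 5 Conclusion and Discussion

The QTT treatment of rotating condensates in the symmetric gauge needs a bond dimension at least linear in the vortex number, in both mirror and interleaved ordering. The cell gauge removes the phase responsible for this growth and keeps the Hamiltonian of bounded rank. The ground-state energy can then be reached with a bond dimension independent of $N_v$. Full wavefunctions, stationary or time dependent, need at most order $\sqrt{N_v}$. This is the scaling found numerically for non-rotating turbulence in Ref. [6].

The results have the following limits.

- They show that accurate tensor trains exist and bound the cost of a sweep. They do not bound the number of sweeps, exclude local minima, or control the error accumulated by a time integrator.
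- The state in Theorem 2(b) reproduces the energy and the coarse-grained density. It need not reproduce individual vortex positions. Part (a) gives the approximation of the wavefunction itself.
- The constants depend on $\lambda$, and we have not tracked this dependence. It would matter for neutron stars, where the cores are far smaller than the vortex spacing.
- The exponent $2+\kappa$ is not claimed to be sharp. We have run no simulations, so the vortex number at which the cell gauge becomes faster in practice remains to be measured.

The proof of Theorem 2 makes no use of crystalline order. In the lowest-Landau-level limit, the leading interaction energy has recently been identified with that of the triangular lattice [21]. An aligned triangular lattice is a product state on the coarse qubits of the cell gauge. We therefore expect a much milder dependence on $\varepsilon$ in that regime.

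## A Regularity of the ground state

**Energy bound.** Fix a smooth normalized bump $f$ supported inside $Q$. Let $I=\{X\in\Lambda:|X|\le R\}$ and $M=|I|\ge cR^2$. For signs $\sigma_X=\pm1$, put

$$\psi_\sigma=M^{-1/2}\sum_{X\in I}\sigma_X\,T_Xf. \tag{17}$$

The supports are disjoint, so $\|\psi_\sigma\|=1$. The kinetic energy is $\frac12\|\nabla_Af\|^2$, the potential is bounded on the support, and the interaction energy is $g\|f\|_4^4/(2M)$. Hence $E_0\le E[\psi_\sigma]\le C_0$. The chemical potential satisfies $0<\mu\le2E_0\le C$.

**Pointwise bound.** The function $u=\sqrt g\,\psi_0$ solves

$$\nabla_A^2u=2(V+|u|^2-\mu)u$$

and is smooth by elliptic regularity. Its density $q=|u|^2$ obeys

$$\Delta q=2\operatorname{Re}(\bar u\nabla_A^2u)+2|\nabla_Au|^2\ge4(V+q-\mu)q.$$

Let $R_1=R\sqrt{(\mu+1)/\lambda}\le CR$. For $|r|\ge R_1$ we have $\Delta q\ge4q$. There $q$ is subharmonic and integrable, so the mean-value inequality shows that $q\to0$ at infinity. Evaluating the differential inequality at a maximum gives $q\le\mu$.

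For any unit vector $\hat e$, the function $\mu e^{-2(r\cdot\hat e-R_1)}$ solves $\Delta f=4f$ and dominates $q$ on $|r|=R_1$. By the maximum principle, it dominates $q$ outside this circle. Taking $\hat e$ parallel to $r$ yields

$$|u(r)|\le\sqrt\mu\,e^{-(|r|-R_1)_+}=\sqrt\mu\,\omega(r)^4 .$$

**Derivatives.** Fix a disk $B$ containing $Q^*$ in its interior. By Eq. (3),

$$(\Delta-2iA\cdot\nabla-|A|^2)u_X=2\big(V(X+\cdot)+|u_X|^2-\mu\big)u_X\quad\text{on }B.$$

The coefficients on the left are smooth, independent of $X$, and bounded uniformly in $\Omega$. On the right, $|u_X|\le C$, and every $C^k(B)$ norm of $V(X+\cdot)$ is at most $C(1+|X|/R)^2$.

The interior $W^{2,4}$ estimate bounds $u_X$ in $C^{1,1/2}$ on a smaller disk. Interior Schauder estimates then raise the order step by step [22]. Each step costs a fixed power of $1+|X|/R$, so

$$\|u_X\|_{C^k(Q^*)}\le C_k(1+|X|/R)^{C_k}\sup_B|u_X|.$$

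Finally, $1+|X|/R\le C(1+(|X|-R_1)_+)$ and $\sup_B|u_X|\le C\omega(X)^4$. One factor $\omega(X)^2$ absorbs the polynomial, which proves Eq. (14).

## B Exact QTT representation of the Hamiltonian

Let $\Sigma_j$ be the ordinary shift, $(\Sigma_jf)(r)=f(r+h_j\hat e_j)$. Let $\Pi_j$ multiply by the indicator of $\xi_j=a_j-h_j$. We claim that

$$GU_1G^{-1}=\big[e^{i\Omega h_1\xi_2}(1-\Pi_1)+e^{i\Omega(h_1+a_1)\xi_2}\Pi_1\big]\Sigma_1,$$

$$GU_2G^{-1}=\big[e^{-i\Omega h_2\xi_1}(1-\Pi_2)+e^{-i\Omega(h_2+a_2)\xi_1}\Pi_2\big]\Sigma_2 .$$

To check the first formula, write $r=X+\xi$ and $r+h_1\hat e_1=X'+\xi'$. The phase of this link is $\Omega$ times

$$-X\wedge\xi+h_1(X_2+\xi_2)+X'\wedge\xi'.$$

Inside a cell this equals $h_1\xi_2$. Across a cell boundary, $X'=X+a_1\hat e_1$ and $\xi'=(0,\xi_2)$, and it equals $(h_1+a_1)\xi_2+a_1X_2$. The last term drops out because $\Omega a_1X_2\in2\pi\mathbb Z$. The second formula follows by exchanging the coordinates, which reverses the sign of $\wedge$.

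A binary shift has bond dimension two, with the bond holding the carry. The operator $(1-\Pi_j)\Sigma_j$ is such a shift on the fine digits. The operator $\Pi_j\Sigma_j$ is such a shift on the coarse digits, times the product operator $|1\cdots1\rangle\langle0\cdots0|$ on the fine digits. Each exponential is a product of one-qubit factors. Thus $GU_jG^{-1}$ and its adjoint each have bond dimension at most four.

The one-body Hamiltonian is

$$\sum_{j=1,2}\frac{2-GU_jG^{-1}-(GU_jG^{-1})^\dagger}{2h_j^2}+V .$$

At any cut, write $r=Y+s$ according to the digits on the two sides. As a function of $s$, the diagonal part lies in $\operatorname{span}\{1,s_1,s_2,|s|^2\}$. The total bond dimension is therefore at most $4\times4+4=20$.

## C Convergence with the grid resolution

We prove the Corollary. Put $h=2^{-m}$.

**Upper bound.** Let $f$ be the unnormalized trial function of Theorem 2(b), either $v$ or $\tilde w$. The box contains its support. Put $\tilde\omega=\omega$ in the first case. In the second, let $\tilde\omega$ be the indicator of a disk of radius $CR$ that contains all regions.

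The function $f$ is continuous. By Eq. (15), $\|f_X\|_{C^2(\bar Q)}\le C\tilde\omega(X)$. Moreover, $\sum_X(1+V(X))\tilde\omega(X)^2\le CR^2$.

Every forward link that starts in a cell stays in its closure, and $U_j$ commutes with $T_X$. Taylor's formula gives

$$h_j^{-1}(U_j-1)f=(\nabla_Af)_j+O\big(h\tilde\omega(X)\big),$$

with derivatives taken from within the cell. On each cell, the Riemann sums for $\|f\|^2$ and $F[f]$ therefore differ from the integrals by at most $Ch(1+V(X))\tilde\omega(X)^2$.

After summation and normalization, the samples of $f$ have discrete energy $E[f/\|f\|]+O(h)$. In the cell gauge their bond dimension is at most $D(Gf)$.

**Lower bound.** Let $(\phi_z)$ be any normalized grid function with $E_h[\phi]\le E_0$, and let $K_h$ be its discrete kinetic energy. Define

$$\Phi(r)=\sum_z\phi_z\,e^{i\Omega z\wedge r}\,b\big(2^m(r-z)\big).$$

By convexity, $|\Phi(r)|^\nu\le\sum_z|\phi_z|^\nu\,b(2^m(r-z))$ for $\nu=2,4$. The potential and interaction energies of $\Phi$ thus exceed their discrete values by at most $Ch^2$.

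On each mesh rectangle, apply a magnetic translation that moves its lower left corner to the origin. By Eq. (3), this preserves the form of $\Phi$ and the moduli of the covariant differences. On the translated rectangle, $A=O(h)$. All link and interpolation phases are $1+O(h^2)$, and the interpolation phases have gradients $O(h)$.

Let $\Phi_0$ be the ordinary bilinear interpolant of the four translated corner values, and let $\phi_*$ be their largest modulus. Then

$$\Phi=\Phi_0+O(h^2\phi_*),\qquad \nabla_A\Phi=\nabla\Phi_0+O(h\phi_*).$$

The mean of $|\partial_j\Phi_0|^2$ over the rectangle is at most the mean of the squared difference quotients on its two edges parallel to $\hat e_j$. These quotients differ from the covariant ones by $O(h\phi_*)$. Also, $\Phi_0$ differs from its lower left corner value by at most the sum of the moduli of the edge differences. Summing over rectangles gives

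$$\|\nabla_A\Phi\|\le\sqrt{2K_h}+Ch,\qquad \|\Phi\|\ge1-Ch\big(1+\sqrt{K_h}\big).$$

Since $K_h\le C$, it follows that $E_0\le E[\Phi/\|\Phi\|]\le E_h[\phi]+Ch$. Hence every normalized grid function has $E_h\ge E_0-Ch$.

Applying Theorem 2(b) with $\varepsilon/2$ and choosing $Ch\le\varepsilon/2$ proves the Corollary. ∎
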